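# Linear-Time Privacy Amplification Scheme with a Polylogarithmic Seed in Quantum Key Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Privacy amplification (PA) turns the reconciled string of a quantum key distribution (QKD) system into a secret key. Finite-size effects call for a large block size $n$, which is costly in two ways. Transform-based schemes, including the modular arithmetic hash scheme of Yan et al., spend more time per bit as $n$ grows. In addition, every universal$_2$ family, even one computable in linear time, needs at least $n/2$ seed bits. Known extractors with short seeds are slower and give shorter keys. This paper presents an explicit PA scheme that removes both costs. For any compression ratio, it uses $O(n/w)$ operations on words of $w=\Theta(\log n)$ bits, which is optimal, and $O(\log^3 n\log(n/\eta))$ seed bits. Its security bound against quantum side information is that of the leftover hashing lemma plus $\eta$, where $\eta$ can be as small as $2^{-n^{\Omega(1)}}$. The main tool is a proof that the dual of a linear quantum-proof extractor compresses a string while almost preserving its conditional min-entropy. The results are asymptotic, and no implementation is reported.

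## 1. Introduction

QKD lets two parties, Alice and Bob, establish a key whose secrecy does not rest on computational assumptions. After error reconciliation they share an $n$-bit string, about which an eavesdropper, Eve, holds quantum information. PA maps this string to an $r$-bit key, using a function selected by a public random seed [1, 2]. The key rate approaches its limit only for large $n$ [3], so the growth of the cost of PA with $n$ matters.

Most fast schemes evaluate a universal$_2$ hash function by a Fourier or number theoretic transform. Yuan et al. reached 108 Mbps at $n=10^8$ with Toeplitz hashing on a coprocessor [4]. Yan et al. evaluated the modular arithmetic hash with the GMP library on a CPU, reaching 262 Mbps at $10^6$ and 141 Mbps at $10^8$ [5]. Multilinear modular hashing later gave 261 Mbps at $2.6\times10^8$ [6], and FPGA designs now exceed $10^8$ bits per block [7]. Hayashi and Tsurumaru shortened the seed with dual universal families [8]. At a fixed compression ratio, all these schemes need at least of order $(n/w)\log n$ word operations and a seed of $\Theta(n)$ bits.

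Two theoretical lines each remove one of these costs. Ishai et al. constructed universal hash functions with linear-size circuits [9], which were developed by Druk and Ishai [10] and by Brehm et al. [11]. Their seeds have linear length. Trevisan's extractor [12, 13] has a polylogarithmic seed and is quantum-proof [14], but its known linear-time version outputs at most $n/(\log(1/\varepsilon)\,\mathrm{polylog}\,n)$ bits at error $\varepsilon$ [15]. Doron and Ribeiro achieved a logarithmic seed in time $n\,\mathrm{polylog}\,n$ for classical sources [15]. Cheng and Wu achieved it in polynomial time against quantum side information [16]. At a general entropy rate, both of the latter constructions give up a constant fraction of the entropy.

To our knowledge, no earlier scheme combines linear time, a sublinear seed and the full key length, even without quantum side information. This paper obtains all three. We build a fast matrix $W$ that extracts a small constant fraction of any string whose entropy rate is at least $7/16$. When repeated extraction has pushed the rate below $1/2$, we apply the *dual* matrix of $W$. We prove that this shortens the string by a constant factor and loses only $O(\log n)$ bits of entropy. Extraction then resumes on the shorter string, so the total work is a geometric series.

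Section 2 collects definitions and earlier tools. Section 3 describes the scheme and analyzes its steps. Section 4 proves the main theorem and compares it with other schemes. Section 5 concludes.

## 2. Related Works

Logarithms have base 2, and quantum systems have arbitrary finite dimension. A classical-quantum (cq) state is written $\rho_{XE}=\sum_x|x\rangle\langle x|\otimes\rho_x$. The positive part of a Hermitian operator $A$ is $A_+$. Seeds are uniform and independent of everything that precedes them.

A word is an element of $\mathbb F=\mathbb F_{2^w}$, where $w\ge\log n$. We charge one operation for a memory access, a standard word instruction, or a multiplication in $\mathbb F$ (a carry-less multiplication with reduction).

### 2.1 Universal Composable Security

**Definition 1.** A key $K$ is $\varepsilon$-secure given $E$ if
$$d(K|E):=\tfrac12\|\rho_{KE}-U_K\otimes\rho_E\|_1\le\varepsilon,$$
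where $U_K$ is the uniform state.

We use two standard properties of the trace distance.

- **(S1)** $d(K_1K_2|E)\le d(K_1|E)+d(K_2|K_1E)$.
- **(S2)** Processing $E$ does not increase $d(K|E)$. Moving the state by trace distance $\delta$ changes $d(K|E)$ by at most $2\delta$.

### 2.2 Privacy Amplification

**Definition 2.** $H_{\min}(X|E)$ is the largest $k$ such that some state $\sigma$ satisfies $\rho_x\le2^{-k}\sigma$ for all $x$. We write $H^\delta(X|E)\ge k$ if $\rho_{XE}$ is within trace distance $\delta$ of a normalized cq state with min-entropy at least $k$.

The quantity $2^{-H_{\min}(X|E)}$ is Eve's best probability of guessing $X$ [17]. Hence, for a classical register $T$ of $\ell$ bits,
$$H_{\min}(X|TE)\ge H_{\min}(X|E)-\ell. \tag{1}$$

**Lemma 1** (Datta and Renner [18]). Suppose $\rho_x\le2^{-k}\sigma+\Delta_x$ for all $x$, where $\sigma$ is a state, $\Delta_x\ge0$ and $\sum_x\operatorname{tr}\Delta_x\le\delta\le1/32$. Then $H^{3\sqrt\delta}(X|E)\ge k-1$.

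*Proof.* Put $A=2^{-k}\sigma$ and conjugate $\rho_x$ by the contraction $A^{1/2}(A+\Delta_x)^{-1/2}$. By [18, Lemma 5 and its proof], the resulting cq operator satisfies $\tilde\rho_x\le A$ and $\|\tilde\rho-\rho\|_1\le\sqrt{8\delta}\le1/2$. Normalizing it costs at most one bit and at most doubles this norm. ∎

### 2.3 Universal$_2$ Hash Function

**Definition 3.** A family of functions $g$ from $n$ bits to $r$ bits is universal$_2$ if $\Pr[g(x)=g(x')]\le2^{-r}$ for all $x\ne x'$.

For $1\le r<n$, such a family has at least $2^r$ members, because some pair collides under some member. It also has at least $2^{n-r}$ members [19]. Its seed therefore has at least $n/2$ bits.

**Lemma 2** (leftover hashing [2, 20]). If $\Pr[g(x)=g(x')]\le2^{-r}(1+\theta)$ for all $x\ne x'$, where $\theta\ge0$, then
$$d(g(X)|gE)\le\tfrac12\sqrt{2^{r-H_{\min}(X|E)}+\theta}.$$

*Proof.* The numbers $c(x,x')=\operatorname{tr}(\rho_x\rho_E^{-1/2}\rho_{x'}\rho_E^{-1/2})$ are nonnegative and sum to 1. Their diagonal sum is the success probability of a guessing measurement, so it is at most $2^{-H_{\min}(X|E)}$. The claim now follows from the weighted Cauchy–Schwarz bound of [2],
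$$(2d)^2\le2^r\sum_{x,x'}\big(\Pr[g(x)=g(x')]-2^{-r}\big)c(x,x').\qquad∎$$

The next lemma is a version of the construction in [9, 10]. We use it only on blocks of polylogarithmic size.

**Lemma 3.** For $T'\le T$ there is a random $T'\times T$ matrix $G$ over $\mathbb F$, with a seed of $O(T)$ words, such that $Gx$ is uniform for every $x\neq0$. After a setup of $\mathrm{poly}(T)$ operations, both $G$ and $G^{\mathsf T}$ can be applied in $O(T)$ operations. The constants do not depend on $w$.

*Proof.* Spielman [21] gives an explicit binary generator matrix $A$ with $T$ columns, $O(T)$ rows and constant relative distance, computed by $O(T)$ XOR gates. The reversed circuit computes $A^{\mathsf T}$ with $O(T)$ gates. The distance is the same over $\mathbb F$, since a nonzero vector has a nonzero bit plane.

Pad $A$ with $O(T)$ zero rows if necessary, and identify its rows with the vertices of an explicit constant-degree expander. By the mixing lemma, a fixed power of the graph of [22] has an edge between the supports of any two nonzero codewords. Let $\Lambda$ have independent uniform entries at adjacent ordered pairs, and zeros elsewhere. For $x,y\ne0$, the sum
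$$y^{\mathsf T}A^{\mathsf T}\Lambda Ax=\sum_{i,j}\Lambda_{ij}(Ay)_i(Ax)_j$$
is uniform. Thus $A^{\mathsf T}\Lambda Ax$ is uniform. Take $G$ to be the first $T'$ rows of $A^{\mathsf T}\Lambda A$. ∎

## 3. PA Scheme Using an Extractor and Its Dual

### 3.1 The Comparison of Possible Approaches

Hashing fixed short pieces of the input is fast but insecure, because Eve may know some pieces completely. Hashing random samples is secure [23, 24]. However, a sample is only guaranteed about the entropy rate that remains after the earlier outputs. At remaining rate $\beta$, each key bit then costs about $1/\beta$ input bits. Each halving of $\beta$ costs another pass, and the factor $\log n$ returns.

The remedy is to shorten the string as its entropy is used up. Repeated condensing is a classical technique [25]. Here it requires a condenser that has a short seed, takes linear time, loses almost no entropy and is quantum-proof. We derive one from the extractor itself.

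### 3.2 The Proposed Scheme

Fix $n\ge256$, $1\le r\le n$ and $2^{-n}\le\eta<1$, and set
$$b=w\lceil\log n\rceil,\qquad \xi=\frac{\eta^2}{2^{13}n^5},\qquad t=2^{14}\lceil\log(11n/\xi)\rceil=O(\log(n/\eta)).$$
A *symbol* is a string of $b$ bits. The scheme is Algorithm 1. The matrices $W$ and $C$, the number $s$ and the final hash are defined in the following subsections.

**Algorithm 1.** Input: $x\in\{0,1\}^n$. Output: $r$ key bits.

1. Let $x'$ be $x$ padded to $L=\lceil n/b\rceil$ symbols. Set $k=r-2$.
2. While $L\ge32t$ and $k>0$, draw $(W,C)$ for length $L$ from a fresh seed, and perform one of the following.
   - *Extraction*, if $k\ge Lb/2$: output the $s$ symbols $Wx'$ and set $k\leftarrow k-sb$.
   - *Compression*, if $k<Lb/2$: set $x'\leftarrow Cx'$, $L\leftarrow L-s$ and $k\leftarrow k-\lceil\log(64n)\rceil$.
3. If $r_1$ bits have been output, obtain the other $r_2=r-r_1$ bits by applying the final hash to the original $x$.

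#### 3.2.1 Sampling

König and Renner showed that sampling preserves min-entropy against quantum side information [26]. A recent Rényi version appears in [27]. We need only a constant-factor statement, but for very small samples, and derive it from two results of Dupuis, Fawzi and Renner [28].

Let $D_\alpha$ be the sandwiched Rényi divergence. Put $H_\alpha(A|B)_\nu=-D_\alpha(\nu_{AB}\|I\otimes\nu_B)$, and let $H$ denote von Neumann entropy.

- **Chain rule** [28, Lemma 3.1]. For states $\rho_{A_1A_2B}$ and $\sigma_B$,
$$D_\alpha(\rho_{A_1B}\|I\otimes\sigma)-D_\alpha(\rho_{A_1A_2B}\|I\otimes\sigma)=H_\alpha(A_2|A_1B)_\nu.$$
Here $\nu=O\rho O^\dagger$ is a state, and $O$ acts on $A_1B$ and depends only on $\rho_{A_1B}$, $\sigma$ and $\alpha$.
- **Continuity** [28, Lemma B.9]. If $0<a<1/\log(1+2\dim A)$, then
$$H_{1+a}(A|B)\ge H(A|B)-a\log^2(1+2\dim A).$$

**Lemma 4.** Let $X$ consist of $N\ge16t$ symbols, with $H_{\min}(X|E)\ge Nb/8$. Let $J$ be a tuple of $t$ independent uniform positions, and let $X_J$ be the symbols at those positions. Then $H^\delta(X_J|JE)\ge tb/128-1$, where $\delta=5\cdot2^{-t/2^{14}}$.

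*Proof.* Averaging the state of Definition 2 with $\rho_E$ gives a state $\sigma$ with $\rho_E\le2\sigma$ and $\rho_x\le2^{1-Nb/8}\sigma$. Put $a=1/(64b)$ and $\alpha=1+a$. For a tuple $J$ of any length, define
$$h(J)=-D_\alpha(\rho_{X_JE}\|I\otimes\sigma).$$
Then $h(\emptyset)\ge-1$ and $h(J)\le|J|b$.

Fix $J$ with $|J|<t$, and apply the chain rule with $A_1=X_J$, $A_2=X$ and $B=E$. The resulting state satisfies
$$H(X|X_JE)_\nu\ge H_\alpha(X|X_JE)_\nu\ge Nb/8-1-(t-1)b\ge Nb/16.$$
By strong subadditivity, the average of $H(X_j|X_JE)_\nu$ over positions $j$ is at least $b/16$.

The operator $O$ does not depend on $A_2$. Hence the chain rule with $A_2=X_j$ involves a marginal of the same $\nu$:
$$g_j:=h(J,j)-h(J)=H_\alpha(X_j|X_JE)_\nu.$$
Since $X_j$ is classical, $0\le g_j\le b$. Since $b\ge8$, continuity shows that the average of $g_j$ is at least $b/16-a(b+2)^2\ge b/32$. The inequality $2^{-u}\le1-u/2$ on $[0,1]$ now gives $\mathbb E_j2^{-ag_j}\le1-2^{-12}$. By induction, for $|J|=t$,
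$$\mathbb E_J\,2^{-ah(J)}\le2\cdot2^{-t/2^{12}}.$$

Put $\lambda=2^{-tb/128}$ and $\Delta_J=(\rho_{X_JE}-\lambda I\otimes\sigma)_+$. Let $p$ and $q$ be the weights of $\rho_{X_JE}$ and $I\otimes\sigma$ on the support of $\Delta_J$, so that $p\ge\lambda q$. If $\Delta_J\neq0$, data processing gives
$$2^{-ah(J)}\ge p^{1+a}q^{-a}\ge\lambda^a\operatorname{tr}\Delta_J.$$
Therefore $\mathbb E_J\operatorname{tr}\Delta_J\le2\cdot2^{-t/2^{13}}\le1/32$. Apply Lemma 1 with side information $JE$. ∎

#### 3.2.2 Extraction

Independent positions for all samples would require a long seed. We generate them from a weak design, following [12–14]. Cheng and Wu [16] also combine a design with multi-bit blocks and a shared hash function. Each of their blocks depends on the whole input, whereas each of ours reads only $t$ symbols.

Let $32t\le L\le n$. Choose powers of two $m$ and $N$ with $L/64<mt\le L/32$ and $L\le N<2L$. Put $\ell=\log N$ and $s=mt/256$, so that
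$$2^{-14}L<s\le2^{-13}L. \tag{2}$$

We use the polynomial design analyzed by Hartman and Raz [29]. Let $p$ be the least power of two with $p\ge\ell$, and fix $U\subseteq\mathbb F_p$ of size $\ell$. For $0\le i<m$, let $f_i$ be the polynomial whose coefficients are the base-$p$ digits of $i$, read in a binary basis of $\mathbb F_p$. Put $\mathcal S_i=\{(u,f_i(u)):u\in U\}$.

With $c=\lfloor\log_pm\rfloor$, the $f_i$ form an additive group, have degree at most $c$, and include all polynomials of degree below $c$. Two distinct ones agree on at most $c$ points. On a given set $A$ of at most $c$ points, exactly $mp^{-|A|}$ of them agree with $f_i$. Counting the subsets of each intersection gives
$$\sum_{j\ne i}2^{|\mathcal S_i\cap\mathcal S_j|}\le m\sum_{A\subseteq U}p^{-|A|}=m(1+1/p)^\ell<3m. \tag{3}$$

The seed $S$ consists of $t$ bit strings $y^{(1)},\dots,y^{(t)}$ indexed by $\mathbb F_p^2$, and one matrix $G$ from Lemma 3 that maps $t$ symbols to $t/256$ symbols. Restricting the $t$ strings to $\mathcal S_i$ gives a tuple $J_i$ of $t$ positions, each of $\ell$ bits.

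Split the input as $(x_1,x_2)$, where $x_1$ has $s$ symbols, and pad $x_2$ with zeros to $N$ symbols. Define
$$Mx_2=\big(G(x_2)_{J_0},\dots,G(x_2)_{J_{m-1}}\big),\qquad W=[\,I\mid M\,],\qquad C=[\,M^{\mathsf T}\mid I\,].$$
Then $W$ outputs $s$ symbols and $C$ outputs $L-s$ symbols. In characteristic 2, the kernel of $C$ is the row space of $W$. The same systematic form is used for fast dual codes in [11].

**Lemma 5.** If $H_{\min}(X|E)\ge7Lb/16$, then $d(WX|SE)\le\xi$. The seed has $O(tb+t\log^2n)$ bits. After setup, both $W$ and $C$ can be applied in $O(Lb/w)$ operations.

*Proof.* Fix $i$, and let $y'$ be the bits of the strings $y^{(u)}$ outside $\mathcal S_i$. Form a table $\mathcal T$ as follows. For each $j<i$, each $u\le t$ and each setting of $y^{(u)}$ on $\mathcal S_i\cap\mathcal S_j$, record the symbol of $X_2$ that the $u$-th position of $J_j$ would select. The table is a function of $(X,y')$, and by (3) it has at most $3mtb$ bits. By (1),
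$$H_{\min}(X_2|X_1\mathcal Ty'E)\ge7Lb/16-sb-3mtb\ge Lb/4\ge Nb/8.$$

The tuple $J_i$ is uniform and independent of $(X,\mathcal T,y',E)$, and $G$ is independent of all of these. Lemma 4, Lemma 2 and (S2) give
$$d\big(G(X_2)_{J_i}\,\big|\,GJ_iX_1\mathcal Ty'E\big)\le10\cdot2^{-t/2^{14}}+2^{-tb/512}\le11\cdot2^{-t/2^{14}}\le\xi/n.$$
The conditioning determines $S$ and all earlier output blocks. Summing over $i$ by (S1) yields $d(MX_2|X_1SE)\le\xi$. Adding the known value $X_1$ only permutes the key values, so $d(WX|SE)\le\xi$.

For each $i$, computing $\mathcal S_i$ takes $O(\ell^2)$ operations with a multiplication table for $\mathbb F_p$, and computing $J_i$ takes $O(t\ell)$. Fetching the symbols and applying $G$ takes $O(tb/w)$. This last term dominates, since $\ell\le b/w\le t$, so the total is $O(mtb/w)=O(Lb/w)$.

To apply $M^{\mathsf T}$, apply $G^{\mathsf T}$ to each block and add the resulting symbols into the positions $J_i$, ignoring padded positions. The cost is the same. The seed has $tp^2+O(tb)$ bits. ∎

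#### 3.2.3 Compression by the Dual Matrix

Cheraghchi proved that linear extractors and lossless condensers are dual for affine sources [30]. Renes proved that linear PA is dual to data compression with quantum side information [31]. The latter result concerns recovering a string of small *max*-entropy. Our string has only a lower bound on its min-entropy, and it need not be recoverable from $CX$ and $E$. The next lemma shows that its entropy survives nevertheless.

**Lemma 6.** Let a seed $S$ determine matrices $W$ and $C$ over $\mathbb F$ acting on $n'$-bit strings. Suppose $W$ has full row rank and its row space is $\ker C$. Let $\kappa\le n'$ and $\xi\le2^{-10}/n'$, and suppose $d(WY|SB)\le\xi$ for every cq state with $H_{\min}(Y|B)\ge n'-\kappa$.

If $H_{\min}(X|E)\ge k$ and $0\le k\le\kappa-\log(1/\xi)-4$, then
$$H^{15\sqrt{n'\xi}}(CX|SE)\ge k-\log(32n').$$

*Proof.* We first prove an operator inequality. Let $M_x$ be operators on a space of dimension $D$, with $0\le M_x\le I$ and $\sum_xM_x\le2^kI$. We claim that
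$$\mathbb E_S\sum_z\operatorname{tr}\Big(\sum_{x:Cx=z}M_x-I\Big)_+\le\tfrac54\,\xi\,2^kD. \tag{4}$$

**Step 1: projectors.** For arbitrary projectors $P_x$, not all zero, put
$$V=\sum_x|x\rangle\otimes P_x,\qquad\Gamma=VV^\dagger,\qquad P=\sum_x|x\rangle\langle x|\otimes P_x.$$
For an operator $\Theta$ with blocks indexed by $(x,x')$, let $\Theta^C$ keep only the blocks with $Cx=Cx'$. Let $\Theta^0$ keep only those with $x=x'$. Both maps preserve positivity and trace, and $\Gamma^0=P$.

With $V_z=\sum_{Cx=z}|x\rangle\otimes P_x$, we have $\Gamma^C=\bigoplus_zV_zV_z^\dagger$ and $V_z^\dagger V_z=\sum_{Cx=z}P_x$. The operators $V_zV_z^\dagger$ and $V_z^\dagger V_z$ have the same nonzero eigenvalues, so
$$\sum_z\operatorname{tr}\Big(\sum_{Cx=z}P_x-I\Big)_+=\operatorname{tr}(\Gamma^C-I)_+. \tag{5}$$

Split $\Gamma=\Gamma_1+\Gamma_2$ spectrally, where $\Gamma_1$ contains the eigenvalues that are at most $2^{\kappa-1}$. Then
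$$\operatorname{tr}\Gamma_2\le2^{1-\kappa}\operatorname{tr}\Gamma^2=2^{1-\kappa}\operatorname{tr}\Big(\sum_xP_x\Big)^2.$$
Put $\Theta=\Gamma_1+\Gamma_2^0$, so that $\Theta^0=P$. Since $PV=V$, we have $\Gamma_1\le2^{\kappa-1}P$. Also $\Gamma_2^0\le P$. Hence $0\le\Theta\le2^\kappa P$.

We now build a source for $W$. Let $Z_y|x\rangle=(-1)^{\mathrm{Tr}(x\cdot y)}|x\rangle$, where $\mathrm{Tr}:\mathbb F\to\mathbb F_2$ is the field trace. Consider the cq state on $YB$ with blocks
$$\omega_y=2^{-n'}Z_y\Theta Z_y/\operatorname{tr}P.$$
Each $Z_y$ commutes with $P$. Therefore $H_{\min}(Y|B)\ge n'-\kappa$ and $\omega_B=P/\operatorname{tr}P$.

Averaging $Z_y\Theta Z_y$ over $y\in\ker W$ keeps exactly the blocks with $x-x'\in(\ker W)^\perp=\ker C$. Thus the state of $B$, given any value of $WY$, is $\Theta^C/\operatorname{tr}P$ conjugated by some $Z_y$. The hypothesis on $W$ becomes
$$\mathbb E_S\,\tfrac12\|\Theta^C-P\|_1\le\xi\operatorname{tr}P.$$
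Finally, $\Gamma^C-I\le(\Theta^C-P)+\Gamma_2^C$, and $\Theta^C-P$ has trace zero. Consequently,
$$\mathbb E_S\operatorname{tr}(\Gamma^C-I)_+\le\xi\sum_x\operatorname{tr}P_x+2^{1-\kappa}\operatorname{tr}\Big(\sum_xP_x\Big)^2. \tag{6}$$
This also holds when all $P_x$ vanish.

**Step 2: random rounding.** Diagonalize each $M_x$. Form a projector $P_x$ by keeping each eigenvector independently, with probability equal to its eigenvalue. Then $\mathbb EP_x=M_x$ and $\mathbb E\sum_x\operatorname{tr}P_x\le2^kD$. By independence,
$$\mathbb E\operatorname{tr}\Big(\sum_xP_x\Big)^2\le\operatorname{tr}\Big(\sum_xM_x\Big)^2+\sum_x\operatorname{tr}M_x\le2\cdot4^kD.$$
The function $A\mapsto\operatorname{tr}(A-I)_+$ is convex. By (5) and (6), the left side of (4) is therefore at most $(\xi+2^{k+2-\kappa})2^kD$. Since $2^{k+2-\kappa}\le\xi/4$, this proves (4).

**Step 3: spectral levels of Eve's system.** Let $\rho_x\le2^{-k}\sigma$. Restrict $E$ to the support of $\sigma+\rho_E$, and round the eigenvalues of this operator up to powers of two. The result is $\tau=\sum_i2^{-i}\Pi_i$, with orthogonal projectors $\Pi_i$. It satisfies $\operatorname{tr}\tau\le4$, $\rho_E\le\tau$ and $\rho_x\le2^{-k}\tau$.

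On the range of $\Pi_i$, inequality (4) applies to $M_x=2^{k+i}\Pi_i\rho_x\Pi_i$. Put $\bar\rho_x=\sum_i\Pi_i\rho_x\Pi_i$. Summing over $i$ with weights $2^{-k-i}$ gives operators $\Delta_z\ge0$, depending on $S$, with
$$\sum_{Cx=z}\bar\rho_x\le2^{-k}\tau+\Delta_z,\qquad\mathbb E_S\sum_z\operatorname{tr}\Delta_z\le\tfrac54\xi\operatorname{tr}\tau\le5\xi. \tag{7}$$

**Step 4: coherence between levels.** The number of levels is not bounded in terms of $n'$, so we group them into $v=4n'$ residue classes. The pinching inequality for these $v$ classes gives
$$\rho_x\le v(\bar\rho_x+R_x),\qquad R_x=\sum_{i\ne j,\ i\equiv j\ (\mathrm{mod}\ v)}\Pi_i\rho_x\Pi_j.$$
Since $0\le\rho_x\le\tau$, the operator $\Pi_i\rho_x\Pi_j$ has norm at most $2^{-(i+j)/2}$. Its rank is at most $\operatorname{tr}\Pi_i$. For $j>i$, its trace norm is thus at most $2^{-(j-i)/2}\cdot2^{-i}\operatorname{tr}\Pi_i$. Hence
$$\sum_x\|R_x\|_1\le2^{n'}\cdot2\operatorname{tr}\tau\sum_{l\ge1}2^{-lv/2}\le2^{4-n'}\le\xi,$$
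where the last step uses $n'\ge\kappa\ge\log(1/\xi)+4$. Together with (7), this gives
$$\sum_{Cx=z}\rho_x\le16n'\,2^{-k}\frac{\tau}{\operatorname{tr}\tau}+v\Big(\Delta_z+\sum_{Cx=z}|R_x|\Big).$$
Summed over $z$, the last term has expected trace at most $24n'\xi\le1/32$. Lemma 1, with side information $SE$, completes the proof. ∎

#### 3.2.4 Export of the Remaining Key Bits

The final hash recovers the entropy that the loop leaves behind. It is a Wegman–Carter tree [32].

Put $T_2=\lceil(r_2+\log(n/\eta^2))/w\rceil$. Pad $x$ to $2^hT_2$ words, with $h\ge1$ minimal. At each of $h$ levels, draw one $T_2\times2T_2$ matrix from Lemma 3 and apply it to every consecutive group of $2T_2$ words. Output the first $r_2$ bits of the result.

A nonzero difference vanishes at a given level with probability at most $2^{-wT_2}$. If it reaches the last level, its image is uniform. The collision probability is therefore at most
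$$2^{-r_2}+h2^{-wT_2}\le2^{-r_2}(1+\eta^2). \tag{8}$$
This step takes $O(n/w+T_2)$ operations after setup, and $O(wT_2\log n)$ seed bits.

## 4. Results and Analysis

**Theorem 1.** Let $n\ge256$, $1\le r\le n$, $w\ge\log n$ and $2^{-n}\le\eta<1$. Algorithm 1 computes an $r$-bit key $K$ from $X$ and a seed $S$, with the following properties.

1. For every cq state $\rho_{XE}$,
$$d(K|SE)\le\tfrac12\,2^{-\frac12(H_{\min}(X|E)-r)}+\eta. \tag{9}$$
2. It takes $O(n/w)+(\log(n/\eta))^{O(1)}$ operations, including all setup.
3. The seed has $O(w\log^2n\,\log(n/\eta))$ bits.

*Proof.* **Cost.** The inequality $k\le Lb$ holds initially, and both kinds of round preserve it. If the loop is entered, then $b<n$, so $Lb\le2n$. Consider $\Phi=Lb+k$, which starts at no more than $3n$. By (2), each round lowers it by at least
$$sb>2^{-14}Lb\ge2^{-15}\Phi.$$
The number $R$ of rounds is thus $O(\log n)$. Since $sb\ge8$, also $R\le n$. At the start of a round $Lb<\Phi$, so the values of $Lb$ sum to $O(n)$. By Lemma 5, the loop takes $O(n/w)$ operations and $O((tb+t\log^2n)\log n)$ seed bits.

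An extraction leaves $k\ge0$, so $r_1<r$. At exit, either $k\le0$ or $k\le Lb<32tb$. Therefore
$$r_2\le2+32tb+R\lceil\log(64n)\rceil=O(tb),$$
and $T_2=O(t\log n)$. Every matrix from Lemma 3 thus has $O(t\log n)$ columns, and the setup is polynomial in $\log(n/\eta)$. Adding the cost of the final hash proves items 2 and 3.

**Security.** Write $H=H_{\min}(X|E)$. If $H<r-2$, then (9) is trivial, so assume $H\ge r-2$. Let $E_j$ consist of $E$ together with all seeds and key pieces from before round $j$. We claim that at the start of round $j$,
$$H^{\delta_j}(X'|E_j)\ge k,\qquad\delta_j=22(j-1)\sqrt{n\xi}.$$
This holds for $j=1$. For the induction step, apply the round both to the true state and to the nearby state of min-entropy at least $k$. Their distance does not increase.

- In an extraction, (1) shows that the nearby state loses at most $sb$ bits. Moreover $k\ge7Lb/16$. By Lemma 5 and (S2), the new key piece is $(\xi+2\delta_j)$-secure given $E_j$ and its own seed.
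- In a compression, Lemma 5 supplies the hypothesis of Lemma 6 with $n'=Lb\le2n$ and $\kappa=9Lb/16$. We have $\kappa-k>Lb/16\ge2tb\ge\log(1/\xi)+4$. So at most $\log(64n)$ bits are lost, and the distance grows by at most $15\sqrt{2n\xi}\le22\sqrt{n\xi}$.

Let $K'$ be the $r_1$ bits output by the loop, and let $S'$ be its seeds. Later seeds are independent of earlier key pieces, so (S1) gives
$$d(K'|S'E)\le44R^2\sqrt{n\xi}\le44\cdot2^{-13/2}\eta<\eta/2.$$
For the true state, (1) gives $H_{\min}(X|K'S'E)\ge H-r_1$. By (8) and Lemma 2, the last $r_2$ bits $K''$ satisfy
$$d(K''|K'SE)\le\tfrac12\sqrt{2^{r-H}+\eta^2}\le\tfrac12\,2^{(r-H)/2}+\eta/2.$$
One more use of (S1) proves (9). ∎

The theorem has three direct consequences.

1. With $\eta=\varepsilon/2$, any key length $r\le H_{\min}(X|E)-2\log(1/\varepsilon)$ is $\varepsilon$-secure. This entropy loss is optimal up to an additive constant [33].
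2. By rescaling, (9) also holds for subnormalized states. The usual $\delta$-smooth min-entropy can therefore replace $H_{\min}$, at an extra error of $2\delta$.
3. The condition $w\ge\log n$ is needed only for addressing and for simplifying the seed bound. With $w=1$, each fixed seed of $O(\log^3n\log(n/\eta))$ bits defines a circuit of $O(n+\log n\log(n/\eta))$ XOR gates, and (9) still holds.

The running time cannot be improved by more than a constant factor. The argument is in the style of Vadhan's locality bound [24].

**Proposition 1.** Let $1\le r\le n-4$ and $\eta\le1/8$. Any scheme satisfying (9) reads more than $n/41$ input bits in the worst case.

*Proof.* Suppose it reads at most $Q\le n/41$ bits. Choose $r+4$ positions at random, and let $X$ be uniform on them and zero elsewhere. Given the history, each newly read position is a chosen one with probability at most $(r+4)/(n-Q)$. The expected number of chosen positions read is thus at most $(r+4)/40\le r/8$.

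For some fixed choice, fewer than $r$ of them are read with probability at least $7/8$. For each seed, those runs produce at most $2^{r-1}$ distinct keys. Hence $d(K|S)\ge3/8$, whereas (9) gives at most $1/4$. ∎

### 4.1 The Comparison between This Scheme and Others

Table 1 assumes a fixed entropy rate, $w=\Theta(\log n)$, and $\varepsilon\ge2^{-n^c}$ for a small constant $c>0$. It uses $\lambda=\log(n/\varepsilon)$.

**Table 1. Proven costs of PA schemes**

| Scheme | Time | Seed bits | Entropy loss | Quantum-proof |
|---|---|---|---|---|
| Transform-based hashing [4–6, 8] | order $(n/w)\log n$ or more | $\Theta(n)$ | $2\log(1/\varepsilon)+O(1)$ | yes |
| Linear-size hashing [9–11] | $O(n/w)$ | $\Theta(n)$ | $2\log(1/\varepsilon)$ | yes |
| Trevisan's extractor [14] | $\mathrm{poly}(n)$ | $O(\lambda^2\log n)$ | $4\log(1/\varepsilon)+O(1)$ | yes |
| Doron–Ribeiro [15] | $n\,\mathrm{polylog}\,n$ | $O(\lambda)$ | constant fraction | not shown |
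| Cheng–Wu [16] | $\mathrm{poly}(n)$ | $O(\lambda)$ | constant fraction | yes |
| **Theorem 1** | $O(n/w)$ | $O(\lambda\log^3n)$ | $2\log(1/\varepsilon)$ | yes |

Compared with the scheme of Yan et al. and its successors, Theorem 1 saves a factor of order $\log n$ in time and gives the same key length. The number of operations per input word stays bounded as the block grows. Compared with linear-size hashing, it keeps the optimal time and, at inverse-polynomial error, reduces the seed from $\Theta(n)$ to $O(\log^4n)$ bits. No universal$_2$ family can do this. Compared with the short-seed extractors, it improves both the time and the key length.

Three limitations should be stated.

1. The constants are large and have not been optimized. With the values above, the loop is not entered at $n=10^8$. We do not claim to exceed the measured throughputs of [4–7] at their block sizes.
2. The seed is longer than those of [15, 16]. At inverse-polynomial error it is also longer than that of [14], by a factor of $\log n$.
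3. The family is not universal$_2$. It can be used in security proofs based on smooth min-entropy, but refinements that use universality directly, such as [34], do not transfer automatically.

## 5. Conclusions

This paper has studied how the cost of PA must grow with the block size. The proposed scheme alternates a sampling-based extractor with its dual, which is shown to preserve min-entropy against quantum side information up to a logarithmic loss. For every compression ratio, the scheme 1) uses a number of word operations that is optimal up to a constant factor, 2) attains the key length of the leftover hashing lemma, and 3) needs only a polylogarithmic seed. Reducing the constants far enough for present QKD block sizes remains open.
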